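\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Groth}{\mathrm{Groth}}
\newcommand{\Mant}{\mathrm{Mant}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pk}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}

\title[Polygons and Rapoport-Zink Spaces of EL-Type]{A Short Proof of Bertoloni Meli's Formula for the Cohomology of Rapoport-Zink Spaces of EL-Type}
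\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Harris-Viehmann conjecture, Bertoloni Meli expressed the $l$-adic cohomology of unramified Rapoport-Zink spaces of EL-type, evaluated at an essentially square integrable representation, as an alternating sum over a partially ordered set of cocharacter pairs. We give a short proof of this theorem. His partial order is defined as a transitive closure, and we show that it simply says that one polygon lies above another. When Shin's averaging formula is substituted into the alternating sum, the unwanted terms then cancel by the binomial theorem, with no induction on the rank. The same description gives a direct proof of his result on Harris's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{BM}, which computes the $l$-adic cohomology of unramified Rapoport-Zink spaces of EL-type in terms of parabolic induction, Jacquet modules and the local Langlands correspondence.

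Let $F/\Q_p$ be a finite unramified extension, let $G=\mathrm{Res}_{F/\Q_p}\GL_n$, and let $\mu$ be a dominant cocharacter of $G$ with weights in $\{0,1\}$. Write $W$ for the Weil group of the reflex field of $\mu$. Each $b$ in the Kottwitz set $\B(G,\mu)$ determines a standard Levi subgroup $M_b$, an inner form $J_b$ of $M_b$, and a tower of Rapoport-Zink spaces. The object of study is the composition
\[
\Groth(G(\Q_p))\xrightarrow{\ \Red_b\ }\Groth(J_b(\Q_p))\xrightarrow{\ \Mant_{G,b,\mu}\ }\Groth(G(\Q_p)\times W),
\]
where $\Red_b$ is a Jacquet module followed by a Jacquet-Langlands transfer, and $\Mant_{G,b,\mu}$ comes from the cohomology of the tower.

Two formulas constrain this composition. Shin's averaging formula \cite{Shi} computes its sum over all $b$. The Harris-Viehmann conjecture \cite{Har,RV} reduces the case of a non-basic $b$ to basic data for $M_b$. They are recalled below as Theorem \ref{shin} and Conjecture \ref{hv}. For known cases of the conjecture, see \cite{Man} and the survey in \cite[\S1.2]{NZ}.

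Bertoloni Meli solved the resulting recursion. A \emph{cocharacter pair} $(M,\lambda)$ consists of a standard Levi subgroup and an $M$-dominant cocharacter. It defines an operator $[M,\lambda]$ which, up to twists, takes the Jacquet module for $M$, tensors each constituent $\sigma$ with the Galois representation $r_{-\lambda}\circ\LL(\sigma)$, and induces back to $G$. A partial order on cocharacter pairs singles out a finite set $\cR_{G,b,\mu}$ of them. Let $L_{M,M_b}$ be the number of blocks of $M$ minus the number of blocks of $M_b$.

\begin{theorem}[{\cite[Thms 1.0.3 and 3.3.7]{BM}}]\label{main}
Assume the Harris-Viehmann conjecture for the groups $\mathrm{Res}_{F/\Q_p}\GL_{n'}$ with $n'\leq n$. Then for every $b\in\B(G,\mu)$ and every essentially square integrable representation $\pi$ of $G(\Q_p)$,
\[
\Mant_{G,b,\mu}(\Red_b(\pi))=\sum_{(M,\lambda)\in\cR_{G,b,\mu}}(-1)^{L_{M,M_b}}[M,\lambda](\pi)
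\]
in $\Groth(G(\Q_p)\times W)$. If the averaging formula holds for all admissible representations of these groups, as predicted by \cite[Conj 8.1]{Shi}, then the equality holds for all $\pi\in\Groth(G(\Q_p))$.
\end{theorem}

The only earlier proof that we know is the one in \cite{BM}. It shows that the right-hand side obeys the same two formulas as the left-hand side, and concludes by induction on the rank. The analogue of Shin's formula, called the sum formula, needs a second induction. Since the partial order is given only as a transitive closure, this in turn rests on a series of lemmas about extending and reordering chains.

Our proof makes two changes. First, we describe the order without chains: one pair is smaller than another exactly when it refines it and its additional vertices lie strictly above the polygon of the other (Proposition \ref{order}). Second, we substitute the recursion into the proposed answer, instead of the answer into the recursion. Each unwanted term then has coefficient $\pm\sum_{K\subset D}(-1)^{|K|}$, where $D$ is a non-empty set of concave corners of its polygon (Proposition \ref{inv}). Both facts come from looking at the minimum and the maximum of one piecewise linear function. The two inductions, the lemmas on chains, and the combinatorial analogues of the two formulas are no longer needed.

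Inversions of this kind are classical for the Harder-Narasimhan recursion. That recursion was solved by Zagier \cite{Zag}, by Laumon and Rapoport \cite{LR}, who used the Langlands lemma at the suggestion of Kottwitz, and by Reineke \cite[Thm 5.1]{Rei}, whose answer is also a sum over polygons above a line. Reineke substitutes in the same direction as \cite{BM} and computes an Euler characteristic by induction. We claim no new inversion identity. Once Proposition \ref{order} is known, Proposition \ref{inv} is the first identity of the Langlands lemma \cite[Lem 1.2]{LR}, and Lemma \ref{max}(1) is a form of \cite[Lem 1.1]{LR}. A binomial cancellation like ours also occurs within the inductive step of \cite[Thm 2.5.4]{BM}. Our contribution is the description of the order and the direct proof that it permits. All the combinatorics needed for Theorem \ref{main} is proved here, and we take only definitions and normalizations from \cite{BM}.

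The proof of Theorem \ref{main} occupies \S\ref{comb} and \S\ref{coh}. The rest of the paper recovers the other principal results of \cite{BM}. In \S\ref{harris} we deduce Harris's conjecture on representations induced from supercuspidals, under the same hypotheses as in \cite{BM}. Appendix \ref{ex} evaluates the alternating sum for basic $b$ and essentially square integrable $\pi$. Appendix \ref{qs} shows that the combinatorial argument works for every quasisplit group.

\section{Cocharacter Pairs and Polygons}\label{comb}

In this section we translate the definitions of \cite[\S2]{BM} into the language of polygons and prove the identity on which Theorem \ref{main} rests.

\subsection{Notation and Definitions}

Put $G_n=\mathrm{Res}_{F/\Q_p}\GL_n$, $G=G_n$, $f=[F:\Q_p]$ and $\Gamma=\mathrm{Gal}(\overline{\Q}_p/\Q_p)$. We use the diagonal torus and the upper triangular Borel subgroup. A cocharacter of the torus is an integer array $\lambda=(\lambda_{\tau,i})$ with $n$ columns, whose rows are indexed by the embeddings $\tau:F\to\overline{\Q}_p$ and are permuted by $\Gamma$. Set
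\[
s_\lambda(v)=\frac1f\sum_\tau\sum_{i\leq v}\lambda_{\tau,i}\qquad(v=0,1,\dots,n).
\]
A standard Levi subgroup $M=G_{n_1}\times\dots\times G_{n_k}$ is determined by the set $V(M)=\{n_1+\dots+n_i:1\leq i<k\}$.

\begin{definition}
A \emph{cocharacter pair} is a pair $c=(M,\lambda)$ with $\lambda$ dominant for $M$; that is, each row of $\lambda$ is non-increasing on each block. Its \emph{vertices} are the elements of $V(c)=V(M)$. Its \emph{polygon} is the function $N_c$ on $[0,n]$ that equals $s_\lambda$ on $V(c)\cup\{0,n\}$ and is linear in between. A \emph{peak} of $c$ is a vertex at which the slope of $N_c$ strictly decreases.
\end{definition}

The slopes of $N_c$ form the vector $\theta_M(\lambda)\in\Q^n$ of \cite[Def 2.1.4]{BM}, the average of $\lambda$ over $\Gamma$ and the relative Weyl group of $M$. The dominance order on such vectors is the pointwise order on polygons with the same endpoints.

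For $K\subset V(c)$, let $c/K$ be the pair $(M',\lambda')$ such that $V(M')=V(c)\setminus K$ and $\lambda'$ is conjugate to $\lambda$ in $M'$. Conjugation in $M'$ permutes the entries of each row within each block, so
\begin{equation}\label{delete}
N_{c/K}=N_c\quad\text{on }V(c/K)\cup\{0,n\}.
\end{equation}
Also $(c/K')/(K\setminus K')=c/K$ for $K'\subset K$. If $t=c/K$, we say that $c$ \emph{refines} $t$ and put $\eps(c,t)=(-1)^{|K|}$.

\begin{definition}\label{rel}
Let $c$ and $t$ be cocharacter pairs.
\begin{enumerate}
\item We write $c\leq t$ if $t$ is obtained from $c$ by a possibly empty sequence of steps $d\mapsto d/\{v\}$, where $v$ is a peak of $d$.
\item We write $c\pk t$ if $t=c/K$ for a possibly empty set $K$ of peaks of $c$.
\item We say that $c$ \emph{lies above} $t$ if $t=c/K$ and $N_c(v)>N_t(v)$ for all $v\in K$.
\end{enumerate}
\end{definition}

A vertex $v$ is a peak of $d$ exactly when $N_d\geq N_{d/\{v\}}$ and $N_d\neq N_{d/\{v\}}$. Hence $\leq$ is the partial order of \cite[Def 2.1.5]{BM}. The action of $\Gamma$ on pairs preserves polygons and commutes with $c\mapsto c/K$, so it preserves all three relations.

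\subsection{The Partial Order and the Inversion Formula}

\begin{lemma}\label{max}
Let $t=c/K$, and let $D$ be the set of peaks of $c$ that belong to $K$.
\begin{enumerate}
\item For $K'\subset D$, the pair $c/K'$ lies above $t$ if and only if $c$ does.
\item If $c$ lies above $t$ and $c\neq t$, then $D$ is not empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h=N_c-N_t$ is linear between consecutive points of $V(c)\cup\{0,n\}$, and by \eqref{delete} it vanishes at those of these points that are not in $K$. Since $N_t$ is linear near each point of $K$, the set $D$ consists of the points of $K$ where the slope of $h$ strictly decreases.

(1) By \eqref{delete}, $c/K'$ lies above $t$ if and only if $h>0$ on $K\setminus K'$. Suppose this holds but $h\leq0$ somewhere on $K'$. Then $h$ attains its minimum on $[0,n]$ at a point of $K'$. This is impossible, because the slope cannot strictly decrease at an interior minimum.

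(2) The maximum of $h$ is positive, so the leftmost point where it is attained belongs to $K$. There the slope passes from positive to non-positive.
\end{proof}

\begin{proposition}\label{order}
We have $c\leq t$ if and only if $c$ lies above $t$.
\end{proposition}

\begin{proof}
The pair $t$ lies above itself. By Lemma \ref{max}(1), every member of a sequence of steps ending at $t$ therefore lies above $t$. Conversely, if $c\neq t$ lies above $t$, the two parts of the lemma let us delete a peak and remain above $t$. Repeating this, we reach $t$.
\end{proof}

\begin{proposition}[Inversion Formula]\label{inv}
For all cocharacter pairs $c$ and $t$,
\[
\sum_{d\,:\ c\pk d\leq t}\eps(d,t)=\begin{cases}1&\text{if }c=t,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The case $c=t$ is clear, and the sum is empty unless $c$ refines $t$. So let $t=c/K\neq c$. By Proposition \ref{order}, the sum runs over those pairs $c/K'$ with $K'\subset D$ that lie above $t$. By Lemma \ref{max}, either none of them does, or all of them do and $D\neq\emptyset$. In the second case the sum is $(-1)^{|K|}(1-1)^{|D|}=0$.
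\end{proof}

\subsection{Newton Polygons of Isocrystals}

We recall the classification of isocrystals for $G$; see \cite{Kot85} and \cite[\S\S4--6]{Kot97}. The Newton map $b\mapsto N_b$ identifies $\B(G)$ with the set of concave polygons on $[0,n]$ that start at the origin and have their break points and right endpoint in $\Z\times\frac1f\Z$. The Kottwitz invariant of $b$ is $fN_b(n)$, and $b$ is basic when $N_b$ is linear. For dominant $\mu$, the set $\B(G,\mu)$ is defined by $N_b(v)\leq s_\mu(v)$ for $v=1,\dots,n$, with equality at $n$.

For a standard Levi subgroup all of this applies block by block. In particular, for a pair $c=(M,\lambda)$ the set $\B(M,\lambda)$ has a unique basic element $b_c$, and its polygon is $N_c$. For $b\in\B(G)$, the vertices of $M_b$ are the break points of $N_b$, and we let $b'\in\B(M_b)$ be the basic element with polygon $N_b$.

Fix a dominant $\mu$ and put $g=(G,\mu)$. Let $\cC$ be the finite set of pairs refining $g$, that is, of pairs whose cocharacter is conjugate to $\mu$. For $b\in\B(G,\mu)$, the index sets of \cite[Defs 2.5.1 and 2.5.5]{BM} are
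\begin{align*}
\cI_b&=\{(M_b,\lambda)\in\cC: b'\in\B(M_b,\lambda)\},\\
\cT_b&=\{t\leq g:\text{every vertex of $t$ is a peak, and }N_t=N_b\},\\
\cR_{G,b,\mu}&=\{d: d\leq t\text{ for some }t\in\cT_b\}.
\end{align*}

\begin{lemma}\label{index}
We have $\cI_b=\cT_b$, and
\[
\{t:t\pk g\}=\coprod_{b\in\B(G,\mu)}\cT_b,\qquad \cR_{G,b,\mu}=\coprod_{t\in\cT_b}\{d:d\leq t\}.
\]
\end{lemma}

\begin{proof}
Since $b'$ is basic, $t=(M_b,\lambda)\in\cC$ belongs to $\cI_b$ if and only if $N_t=N_b$. Thus $\cI_b=\{t\pk g:N_t=N_b\}$. A concave polygon is strictly above its chord at each break point, so $t\pk g$ implies $t\leq g$. Hence $\cI_b=\cT_b$.

If $t=(M,\lambda)\pk g$, then $N_t$ is concave with vertices and endpoints in $\Z\times\frac1f\Z$, so $N_t=N_b$ for a unique $b\in\B(G)$. Each row of $\lambda$ is a rearrangement of the corresponding non-increasing row of $\mu$, so $s_\lambda\leq s_\mu$ with equality at $n$. As $s_\mu$ is concave, it follows that $b\in\B(G,\mu)$. This gives the first decomposition. The second union is disjoint because a pair refines at most one pair with Levi subgroup $M_b$.
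\end{proof}

\section{Cohomology of Rapoport-Zink Spaces and the Main Formula}\label{coh}

We now state the two inputs precisely and prove Theorem \ref{main}. Cocharacters have weights in $\{0,1\}$ from here until Appendix \ref{qs}. Normalizations are those of \cite[\S3]{BM}: Dieudonn\'e theory is contravariant, and uniformizers correspond to geometric Frobenius elements. We abbreviate $\Groth(M(\Q_p))$, the Grothendieck group of admissible $\overline{\Q}_l$-representations \cite[\S I.2]{HT}, to $\Groth(M)$. The class of $\sigma\boxtimes r$ is written $[\sigma][r]$, and $|\cdot|$ is the norm character of $W_{\Q_p}$.

\subsection{Rapoport-Zink Spaces and Shin's Formula}

Let $(\mathbb{M}_U)_{U\subset G(\Q_p)}$ be the tower of rigid spaces attached to $(G,b,\mu)$ in \cite{RZ}, taken over $\mathbb{C}_p$. One sets
\[
\Mant_{G,b,\mu}(\sigma)=\sum_{i,j}(-1)^{i+j}\varinjlim_U\mathrm{Ext}^i_{J_b(\Q_p)}\bigl(H^j_c(\mathbb{M}_U,\overline{\Q}_l),\sigma\bigr)(-\dim\mathbb{M}_U).
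\]
For standard Levi subgroups $L\subset M$, let $P$ be the standard parabolic subgroup of $M$ with Levi factor $L$. Using un-normalized induction and Jacquet modules, put
\[
i^M_L=\mathrm{Ind}^M_P,\qquad j^M_L=\delta_P\otimes\mathrm{Jac}^M_{P^{op}}.
\]
Both operations are transitive. Then $\Red_b=e(J_b)\,\LJ\circ j^G_{M_b}$, where $e(J_b)$ is the Kottwitz sign and $\LJ$ is the transfer of \cite{Bad}. For a standard Levi subgroup, $\Mant$ and $\Red$ are the exterior products of the maps for its blocks, with the Weil group acting diagonally. By the K\"unneth formula, this agrees with the definition by the product tower. Note that $\Red_b=\Red_{b'}\circ j^G_{M_b}$.

For a pair $c=(M,\lambda)$, let $W_c$ be its stabilizer in $W_{\Q_p}$. This is the Weil group of the reflex field of $\lambda$ as a cocharacter of $M$. We have $W_g=W$, and $W_c\subset W_d$ whenever $c$ refines $d$. Define two homomorphisms $a_c,m_c:\Groth(M)\to\Groth(M\times W_c)$ by
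\begin{align*}
a_c(\sigma)&=[\sigma]\bigl[r_{-\lambda}\circ\LL(\sigma)|_{W_c}\otimes|\cdot|^{-\langle\rho_M,\lambda\rangle}\bigr]\quad\text{for irreducible }\sigma,\\
m_c&=\Mant_{M,b_c,\lambda}\circ\Red_{b_c}.
\end{align*}
Here $\LL$ is the semisimplified local Langlands correspondence, $r_{-\lambda}$ is the representation of $\widehat M\rtimes W_c$ of extreme weight $-\lambda$ from \cite[Lem 2.1.2]{Kot84}, and $\rho_M$ is half the sum of the positive absolute roots of $M$. Both maps are exterior products over the blocks of $M$.

\begin{theorem}[Shin {\cite[Thm 7.5]{Shi}}]\label{shin}
For every essentially square integrable representation $\pi$ of $G(\Q_p)$,
\[
\sum_{b\in\B(G,\mu)}\Mant_{G,b,\mu}(\Red_b(\pi))=a_g(\pi).
\]
\end{theorem}

Shin proves this for the representations that he calls accessible, and shows that these include the essentially square integrable ones.

\subsection{The Harris-Viehmann Conjecture}\label{sums}

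The conjecture involves a sum whose terms are permuted by the Weil group. Let an open subgroup $W'$ of finite index in $W_{\Q_p}$ act on a finite set $X$, with stabilizers $W'_x$. Suppose given classes $u_x\in\Groth(M\times W'_x)$ such that conjugation by $\gamma\in W'$ carries $u_x$ to $u_{\gamma x}$. Then
\[
\sum_{x\in X}u_x\quad\text{means}\quad\sum_{x\in W'\backslash X}\mathrm{Ind}_{W'_x}^{W'}u_x\in\Groth(M\times W').
\]
All sums of representations indexed by cocharacter pairs, including the one in Theorem \ref{main}, have this meaning, as they do in \cite{BM}. The required equivariance holds for the terms $r_{-\lambda}\circ\LL(\sigma)$ by the definition of $r_{-\lambda}$, and for the terms $\Mant$ by the functoriality of the towers \cite[Prop 5.3(iv)]{RV}.

These sums obey the usual rules. By induction in stages, they can be computed fiber by fiber along an equivariant map $X\to Y$. By Mackey's formulas, they commute with restriction to a smaller Weil group, and a product of sums over $X$ and $X'$ is the sum over $X\times X'$. They also commute with parabolic induction and with twists by powers of $|\cdot|$.

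\begin{conjecture}[Harris-Viehmann]\label{hv}
For $b\in\B(G,\mu)$ and $\sigma\in\Groth(J_b)$,
\[
\Mant_{G,b,\mu}(\sigma)=\sum_{(M_b,\lambda)\in\cI_b}i^G_{M_b}\bigl(\Mant_{M_b,b',\lambda}(\sigma)\bigr)\otimes|\cdot|^{\langle\rho_G,\lambda-\mu\rangle}.
\]
\end{conjecture}

This is \cite[Conj 8.4]{RV} for the Levi subgroup $M_b$, with the twist introduced in \cite[Conj 3.2.1]{BM}.

\subsection{Proof of Theorem \ref{main}}

Suppose that $c=(L,\eta)$ refines $d=(M,\lambda)$. For a homomorphism $\phi:\Groth(L)\to\Groth(L\times W')$, put
\[
E^d_c\phi=(i^M_L\circ\phi\circ j^M_L)\otimes|\cdot|^{\langle\rho_M,\eta-\lambda\rangle}.
\]
The cocharacter $\eta-\lambda$ is a combination of simple absolute coroots of $M$, and both $\rho_M$ and $\rho_G$ take the value $1$ on these. So we may replace $\rho_M$ by $\rho_G$ in the exponent, which shows that $E^g_dE^d_c=E^g_c$ for $d\in\cC$. For $c\in\cC$ we set
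\[
[c]=E^g_ca_c,\qquad H_c=E^g_cm_c.
\]
The first of these is the operator defined in \cite[\S3.3]{BM}, which appears in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
For the first assertion, call an irreducible representation of a standard Levi subgroup \emph{good} if it is essentially square integrable. For the second, call every irreducible representation good. In both cases the factors of a good representation satisfy the averaging formula. Moreover $j^G_M$ takes good representations to sums of good ones, because a Jacquet module of an essentially square integrable representation of $\GL_n(F)$ is zero or essentially square integrable \cite[Thm 9.3 and Prop 9.5]{Zel}. By linearity we may assume that $\pi$ is good.

Since $\cI_b=\cT_b$ and $\Red_b=\Red_{b'}\circ j^G_{M_b}$, Conjecture \ref{hv} gives
\begin{equation}\label{one}
\Mant_{G,b,\mu}\circ\Red_b=\sum_{t\in\cT_b}H_t.
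\end{equation}
Sum this over $b$. By the averaging formula and Lemma \ref{index}, we get $a_g=\sum_{c\pk g}E^g_cm_c$ on good representations. The same identity holds for each block $d_i$ of a pair $d=(M,\lambda)\in\cC$. A pair $c\pk d$ is the same thing as a tuple of pairs $c_i\pk d_i$, so the product of these identities reads $a_d=\sum_{c\pk d}E^d_cm_c$ on good representations of $M$. Applying $E^g_d$, we obtain
\begin{equation}\label{two}
[d](\pi)=\sum_{c\pk d}H_c(\pi).
\end{equation}

Now let $t\in\cT_b$. By \eqref{two} and Proposition \ref{inv},
\[
\sum_{d\leq t}\eps(d,t)\,[d](\pi)=\sum_{c\text{ refining }t}\Bigl(\sum_{d\,:\ c\pk d\leq t}\eps(d,t)\Bigr)H_c(\pi)=H_t(\pi).
\]
The first equality holds in $\Groth(G\times W_t)$. Indeed, both sides are the sum over the $W_t$-set of all $(c,d)$ with $c\pk d\leq t$, and the inner sum is an ordinary sum of integers because $W_c$ fixes each $d$ that $c$ refines.

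Finally, sum over $t\in\cT_b$. The right-hand side becomes $\Mant_{G,b,\mu}(\Red_b(\pi))$ by \eqref{one}. The left-hand side becomes the sum in the theorem by Lemma \ref{index}, since $\eps((M,\lambda),t)=(-1)^{L_{M,M_b}}$.
\end{proof}

\section{Harris's Conjecture for Induced Representations}\label{harris}

In this section we deduce \cite[Conj 5.4]{Har} for $G$, in the generalized form proved in \cite[\S4]{BM}. Proposition \ref{order} lets us evaluate the alternating sum directly, whether or not the induced representation is irreducible.

Let $I^G_M$ be normalized induction, and let $J^G_M$ be the normalized Jacquet module for the opposite parabolic subgroup. For $(M,\lambda)\in\cC$ and an irreducible representation $\sigma$ of $M$, put
\[
R_\lambda(\sigma)=r_{-\lambda}\circ\LL(\sigma)|_{W_{(M,\lambda)}}\otimes|\cdot|^{-\langle\rho_G,\mu\rangle}.
\]
We have $j^G_M=\delta_P^{1/2}\otimes J^G_M$ and $i^G_M(\delta_P^{1/2}\otimes\sigma)=I^G_M\sigma$. Twisting $\sigma$ by $\delta_P^{1/2}$ twists $r_{-\lambda}\circ\LL(\sigma)$ by $|\cdot|^{-\langle\rho_G-\rho_M,\lambda\rangle}$. Hence
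\begin{equation}\label{norm}
[M,\lambda](\pi)=\sum_\sigma[I^G_M\sigma][R_\lambda(\sigma)],
\end{equation}
where $\sigma$ runs over the constituents of $J^G_M\pi$ with multiplicity. If $\omega$ is irreducible and $\sigma$ is a constituent of $I^M_L\omega$, then
\begin{equation}\label{branch}
R_\lambda(\sigma)=\sum_{(L,\eta)\text{ refining }(M,\lambda)}R_\eta(\omega).
\end{equation}
Indeed, $\sigma$ and $\omega$ have the same semisimple parameter, and $r_{-\lambda}$ is a tensor product of dual exterior powers whose factors are permuted by the Weil group. So \eqref{branch} follows from $\wedge^a(V\oplus V')=\bigoplus_i\wedge^iV\otimes\wedge^{a-i}V'$.

\begin{theorem}[{\cite[Thm 1.0.5]{BM}}]
Assume both hypotheses of Theorem \ref{main}. Let $L\subset M_b$ be a standard Levi subgroup, let $\omega$ be an irreducible supercuspidal representation of $L(\Q_p)$, and let $P_b$ be the standard parabolic subgroup with Levi factor $M_b$. Then
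\[
\Mant_{G,b,\mu}\bigl(e(J_b)\LJ(\delta_{P_b}^{1/2}\otimes I^{M_b}_L\omega)\bigr)=\sum_{\substack{c=(L,\eta)\in\cC\\ N_c=N_b}}[I^G_L\omega][R_\eta(\omega)].
\]
\end{theorem}

\begin{proof}
Suppose first that $b$ is basic, so that $\cT_b=\{g\}$. Put $\pi=I^G_L\omega$. By Theorem \ref{main}, the left-hand side is $\sum_{d\leq g}\eps(d,g)[d](\pi)$. Write $\omega=\omega_1\boxtimes\dots\boxtimes\omega_k$. By the geometric lemma \cite[2.12]{BZ}, $J^G_M\pi$ has one term for each ordered partition $(X_1,\dots,X_s)$ of $\{1,\dots,k\}$ that groups the blocks of $L$ into blocks of the sizes prescribed by $M$. The $j$th factor of this term is induced from $\boxtimes_{i\in X_j}\omega_i$, and the term induces back to $[\pi]$ by \cite[Thm 2.9]{BZ}.

Apply \eqref{norm} and \eqref{branch}, and return the blocks to their original order. We obtain a term $(-1)^{s-1}[\pi][R_\eta(\omega)]$ for each $c=(L,\eta)\in\cC$ and each ordered partition $(X_1,\dots,X_s)$ such that the pair $d$, formed by grouping the blocks of $c$ accordingly, lies above $g$.

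Fix $c$. Let $x_i$ be the increment of $N_c-N_g$ across the $i$th block, so that $\sum_ix_i=0$, and put $x(X)=\sum_{i\in X}x_i$. The values of $N_d-N_g$ at the vertices of $d$ are $x(X_1\cup\dots\cup X_j)$ for $1\leq j<s$. The partitions that occur therefore correspond to the chains, including the empty one, in the poset
\[
Q=\{X\subset\{1,\dots,k\}:x(X)>0\}.
\]
Thus the coefficient of $[\pi][R_\eta(\omega)]$ is $1-\chi(Q)$, where $\chi$ is the Euler characteristic of the complex of chains. If $N_c=N_g$, then $Q$ is empty and the coefficient is $1$. Otherwise $X^+=\{i:x_i>0\}$ belongs to $Q$, and so does $X\cap X^+$ for every $X\in Q$. Comparable order preserving maps are homotopic \cite[\S1.3]{Qui}, so the inclusions $X\supset X\cap X^+\subset X^+$ contract $Q$, and the coefficient is $0$. This proves the basic case.

For general $b$, apply Conjecture \ref{hv}, and then the basic case to $\delta_{P_b}^{1/2}\otimes\omega$ on each block of $M_b$. A pair $t=(M_b,\lambda)\in\cT_b$ contributes $[I^G_L\omega][r_{-\eta}\circ\LL(\omega)\otimes|\cdot|^z]$ for each $(L,\eta)$ that refines $t$ and has polygon $N_b$, where
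\[
z=\langle\rho_G,\lambda-\mu\rangle-\langle\rho_{M_b},\lambda\rangle-\langle\rho_G-\rho_{M_b},\eta\rangle=-\langle\rho_G,\mu\rangle.
\]
Every $(L,\eta)\in\cC$ with polygon $N_b$ refines exactly one $t\in\cT_b$, and the theorem follows.
\end{proof}

\appendix

\section{Square Integrable Examples}\label{ex}

Let $n=kn_0$ and $L=G_{n_0}^k$. Let $\omega_0$ be an irreducible supercuspidal representation of $\GL_{n_0}(F)$, put $\omega=\boxtimes_{i=0}^{k-1}(\omega_0\otimes|\det|^i)$, and let $\pi$ be the essentially square integrable quotient of $I^G_L\omega$. We use the following facts from \cite[\S\S2 and 9]{Zel}. The module $J^G_M\pi$ vanishes unless $M\supset L$, and then it is the essentially square integrable constituent of $I^M_L\omega$. The constituents of $I^G_L\omega$ are distinct, and can be labelled $\pi_K$ for $K\subset V(L)$ in such a way that $I^G_MJ^G_M\pi=\sum_{K\subset V(M)}\pi_K$ for $M\supset L$.

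For $c=(L,\eta)\in\cC$, let $K(c)$ be the set of vertices at which $N_c>N_g$.

\begin{proposition}
Under the first hypothesis of Theorem \ref{main}, for basic $b$ we have
\[
\Mant_{G,b,\mu}(\Red_b(\pi))=\sum_{c=(L,\eta)\in\cC}(-1)^{|K(c)|}[\pi_{K(c)}][R_\eta(\omega)].
\]
\end{proposition}

\begin{proof}
Expand the sum in Theorem \ref{main} by \eqref{norm} and \eqref{branch}. By Proposition \ref{order}, a pair $d$ refined by $c$ satisfies $d\leq g$ exactly when $V(d)\subset K(c)$. So $R_\eta(\omega)$ is accompanied by
\[
\sum_{V\subset K(c)}(-1)^{|V|}\sum_{K\subset V}\pi_K=(-1)^{|K(c)|}\pi_{K(c)}.\qedhere
\]
\end{proof}

Formulas of this shape are known for the Lubin-Tate tower \cite[Thm VII.1.5]{HT} and for period domains \cite{DOR}. As a check, take $F=\Q_p$, $n=k=4$ and $\mu=(1,1,0,0)$. Then $R_\eta(\omega)=\LL(\omega_0)^{-2}\otimes|\cdot|^z$, with the following values.
\[
\begin{array}{c|cccccc}
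\eta&1100&1010&1001&0110&0101&0011\\ \hline
K(c)&\{1,2,3\}&\{1,3\}&\{1\}&\{3\}&\emptyset&\emptyset\\
z&-3&-4&-5&-5&-6&-7
\end{array}
\]
These are the six terms computed in \cite[App.\ A]{BM}.

\section{Quasisplit Groups and Relative Root Systems}\label{qs}

The combinatorial results of \cite{BM} hold for any connected quasisplit reductive group $G$ over $\Q_p$ and any dominant $\mu$. We show that our argument does too.

Let $A\subset T$ be a maximal split torus and its centralizer, and let $\Delta$ be the set of simple relative roots. For a pair $c=(M_S,\lambda)$ with $S\subset\Delta$, put $V(c)=\Delta\setminus S$ and $\theta(c)=\theta_{M_S}(\lambda)$. Define $c/K$, $\eps$, $g$ and $\cC$ as before.

Choose an inner product on $X_*(T)_{\mathbb{R}}$ invariant under $\Gamma$ and the absolute Weyl group, and use it to regard $\Delta$ as a subset of $\mathfrak{a}=X_*(A)_{\mathbb{R}}$. Its elements are linearly independent, are positive multiples of the simple coroots, and satisfy $(\alpha,\beta)\leq0$ for $\alpha\neq\beta$. Averaging over a finite group of isometries is an orthogonal projection, so $\theta(c)$ is the projection of $\lambda$ to $\mathfrak{a}\cap S^\perp$. The absolute Weyl group of $M_S$ fixes this subspace pointwise, so the projection depends only on the $M_S$-conjugacy class of $\lambda$. For $t=c/K$, it follows that
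\[
y:=\theta(c)-\theta(t)=\sum_{\alpha\in S\cup K}h_\alpha\alpha
\]
for some real $h_\alpha$, and that $(y,\alpha)=(\theta(c),\alpha)$ for $\alpha\in S\cup K$. This product vanishes for $\alpha\in S$. Call $\alpha\in V(c)$ a \emph{peak} if $(\theta(c),\alpha)>0$, and say that $c$ \emph{lies above} $t$ if $h_\alpha>0$ for all $\alpha\in K$.

\begin{lemma}
With these definitions Lemma \ref{max} holds, and Definition \ref{rel}(1) gives the order of \cite[Def 2.1.5]{BM}.
\end{lemma}

\begin{proof}
(1) Replacing $c$ by $c/K'$ changes $y$ by an element of the span of $S\cup K'$. So $c/K'$ lies above $t$ if and only if $h>0$ on $K\setminus K'$. Assume this, and write $y=y^+-y^-$, where $y^\pm$ are non-negative combinations of disjoint sets of simple roots. Then $y^-$ involves only roots in $S\cup K'$, so $0\leq(y,y^-)\leq-(y^-,y^-)$ and $y^-=0$. For $\alpha\in K'$ we now have $0<(y,\alpha)\leq h_\alpha(\alpha,\alpha)$, so $c$ lies above $t$.

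(2) We have $0<(y,y)=\sum_{\alpha\in K}h_\alpha(y,\alpha)$, so $K$ contains a peak.

For $K=\{\alpha\}$, these two computations show that $\alpha$ is a peak exactly when $y$ is a non-zero, non-negative combination of simple coroots. This is the condition that defines one step of the order in \cite{BM}.
\end{proof}

Propositions \ref{order} and \ref{inv} now follow as before. The latter says that the square matrices $Z=(1_{c\pk d})$ and $Y=(\eps(d,t)1_{d\leq t})$, indexed by $\cC$, satisfy $ZY=1$. Therefore $YZ=1$, and the column of $g$ gives
\begin{equation}\label{sumformula}
\sum_{t\pk g}\ \sum_{d\leq t}\eps(d,t)\,d=g
\end{equation}
in the free abelian group on $\cC$.

It remains to group the terms by $b$. Let $t=(M,\lambda)\pk g$, and note that $t\leq g$ by Lemma \ref{max}(1). By \cite[\S5.1]{Kot97}, the basic element $b'\in\B(M)$ whose Kottwitz invariant is the class of $\lambda$ has Newton point $\theta(t)$, and its image $b\in\B(G)$ satisfies $M_b=M$ and determines $b'$. We claim that $b\in\B(G,\mu)$. The Kottwitz invariants agree because $\lambda$ is conjugate to $\mu$. Further, $\theta(t)$ is the projection to $\mathfrak{a}$ of an average of Weyl conjugates $w\mu$. Each $\mu-w\mu$ is a non-negative combination of simple absolute coroots, and these project to positive multiples of elements of $\Delta$. This proves the claim.

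Let $\cT_b$ be the set of $t\pk g$ that give $b$, and put $\cM_{G,b,\mu}=\sum_{t\in\cT_b}\sum_{d\leq t}\eps(d,t)\,d$. Then \eqref{sumformula} is the sum formula \cite[Thm 2.5.4]{BM}:
\[
\sum_{b\in\B(G,\mu)}\cM_{G,b,\mu}=(G,\mu).
\]
Finally, let $M\supset M_b$ be a standard Levi subgroup, and let $b_M\in\B(M)$ be the image of $b'$. The set $\cT_b$ consists of the pairs $(M_b,\eta)\in\cC$ for which the class of $\eta$ is the Kottwitz invariant of $b'$, and the same description holds with $M$ in place of $G$. Sorting these pairs by the pair $(M,\lambda)$ that they refine gives the induction formula \cite[Cor 2.5.8]{BM}:
\[
\cM_{G,b,\mu}=\sum_{\substack{(M,\lambda)\in\cC\\ b_M\in\B(M,\lambda)}}\cM_{M,b_M,\lambda}.
\]

\end{document}
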